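\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Independent set stability for tensor powers of cliques]{A short proof of independent set stability\\ for tensor powers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_t^n$ be the graph on $\{1,\dots,t\}^n$ in which two words are adjacent when they differ in every coordinate. Brakensiek (2017) proved that, for $t\ge3$, an independent set of density $\frac1t(1-\epsilon)>\frac{3t-2}{t^3}$ lies in a maximum independent set, apart from a portion of density at most $4\epsilon^{\log t/(\log t-\log(t-1))}$. His proof uses compressions, the exact vertex isoperimetric profile of these graphs, and a case analysis that undoes the compressions.

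We give a self-contained proof that works directly with the given set. It consists of two short inductions on $n$ and elementary convexity. The threshold and exponent are unchanged, and the constant $4$ becomes $2$. The exact profile is no longer needed, but we also give a short proof of Brakensiek's recursion for it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vertex isoperimetry}

Fix an integer $t\ge3$ and write $[t]=\{1,\dots,t\}$. The graph $K_t^n$ has vertex set $[t]^n$, with $\xi$ adjacent to $\zeta$ when $\xi_j\ne\zeta_j$ for every $j$. A set $S\subseteq[t]^n$ has \emph{density} $\mu(S)=|S|/t^n$. Its \emph{vertex boundary} $\partial S$ consists of all vertices, inside or outside $S$, that have a neighbor in $S$. Put
\[
\eta(t):=\frac{\log t}{\log t-\log(t-1)},
\]
with natural logarithms. Brakensiek proved the following two isoperimetric results. (References to \cite{B} use the numbering of the arXiv version.)

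\begin{thm}[{\cite[Theorem 1]{B}}]\label{thm:iso}
Every $S\subseteq[t]^n$ satisfies $\mu(\partial S)\ge\mu(S)^{1/\eta(t)}$. Equality holds for the sets $\{1\}^k\times[t]^{n-k}$.
\end{thm}

The second result determines the \emph{isoperimetric profile}
\[
\Phi_t(\nu):=\inf\{\mu(\partial S): n\ge1,\ S\subseteq[t]^n,\ \mu(S)\ge\nu\},\qquad \nu\in[0,1].
\]

\begin{thm}[{\cite[Theorem 10]{B}}]\label{thm:profile}
The profile satisfies
\[
\Phi_t(\nu)=\begin{cases}
\frac{t-1}{t}\,\Phi_t(t\nu)&\text{if }\nu<1/t,\\[2pt]
\frac{t-1}{t}+\frac1t\,\Phi_t\!\left(\frac{t\nu-1}{t-1}\right)&\text{if }\nu\ge1/t.
\end{cases}
\]
\end{thm}

\subsection{Independent set stability}

A \emph{dictator} is a set of the form $\{\xi\in[t]^n:\xi_j=a\}$. Dictators have density $1/t$, and they are exactly the maximum independent sets of $K_t^n$ \cite{GL}. Using Fourier analysis, Alon, Dinur, Friedgut and Sudakov \cite{ADFS} showed that an independent set of density $(1-\epsilon)/t$ is $O_t(\epsilon)$-close to a dictator. Ghandehari and Hatami \cite{GH} made the constant explicit for large $t$ and small $\epsilon$. Our main purpose is to give a short proof of Brakensiek's sharper theorem.

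\begin{thm}[{cf.\ \cite[Theorems 3 and 4]{B}}]\label{thm:main}
Let $t\ge3$ and $n\ge1$, and let $I$ be an independent set of $K_t^n$ with
\[
\mu(I)=\frac{1-\epsilon}{t}>\frac{3t-2}{t^3},\qquad\text{that is,}\qquad \epsilon<1-\frac3t+\frac2{t^2}.
\]
Then $\epsilon\ge0$, and some dictator $J$ satisfies
\[
\mu(I\setminus J)\le2\epsilon^{\eta(t)}.
\]
\end{thm}

In \cite{B} the constant is $4$, and the exponent is shown to be optimal. The threshold is the density of the independent set of words that have at least two $1$'s among their first three letters.

\begin{rem}
The description of the maximum independent sets is not used below. It follows from the assertion $\epsilon\ge0$ and the case $\epsilon=0$ of Theorem~\ref{thm:main}.
\end{rem}

The proof in \cite{B} first obtains Theorem~\ref{thm:profile} by compressing, filling and folding sets (Appendix B there). It uses the profile to widen a gap in the possible distances from $I$ to a dictator (Claim 14), and to handle compressed sets by induction (Lemma 15). A three-case argument, which again uses the profile, then passes from compressed sets to arbitrary ones (Lemma 16).

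We run the induction on arbitrary independent sets and use only Theorem~\ref{thm:iso}. Cut $I$ into $t$ slices along the last coordinate. Let $A$ be the set of words that lie in at least one slice, and $B$ the set of words that lie in at least two. The additional ingredient is a simple estimate: if no edge joins two sets, each of density at least $1/t^2$, then their densities sum to at most $2/t$. In a counterexample, one application of this estimate shows that $B$ is large. By induction, $B$ is almost contained in a dictator. A second application then gives $\mu(I)\le(3t-2)/t^3$. This removes the need for the profile, the wider gap and the transfer from compressed sets.

\subsubsection{Related work}

Several ingredients come from \cite{B}. The proof of Theorem~\ref{thm:iso} is that of Claim 8 and Lemma 9 there, with the compressions omitted. Our Lemma~\ref{lem:close} and Claim~\ref{claim:pairs}(b) are versions of Lemma 11 and Claim 13 there. The outline of our induction, including the auxiliary independent set in one dimension fewer, comes from Lemma 15 there, where the set is assumed to be compressed. Our $A$ and $B$ are the first two slices of the compression of $I$ in its last coordinate. What is new is the way Claim~\ref{claim:pairs}(a) closes the induction for every independent set.

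Alon and Defant \cite{AD} extended Brakensiek's results to products of complete multipartite graphs (balanced ones, in the case of stability). They follow his arguments closely, and their stability theorem has a larger density threshold. Asgarli and Yip \cite{AY} recently gave an inductive proof of the case $\epsilon=0$. For intersecting families of $k$-sets, the analogue of Theorem~\ref{thm:main} goes back to Frankl \cite{F}. Ellis, Keller and Lifshitz \cite{EKL} developed an isoperimetric approach to such results, in which the biased-measure form of inequality \eqref{eq:sep} below plays a role.

Our proof of Theorem~\ref{thm:profile} rests on a two-point inequality for a self-similar function. When written for the inverse function, this is the inequality behind the theorem of Dubins and Savage \cite{DS} that bold play is optimal in a subfair primitive casino. We prove it in full, following the classical pattern of that argument.

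\subsection{Paper organization}

Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}, and Section~\ref{sec:stab} proves Theorem~\ref{thm:main}. Appendix~\ref{app:profile} proves Theorem~\ref{thm:profile} and is not used elsewhere.

\section{Vertex isoperimetric inequalities}\label{sec:iso}

Throughout, we write
\[
p:=\frac1t,\qquad q:=1-p,\qquad \alpha:=\frac1{\eta(t)}\in(0,1),\qquad\text{so that}\qquad p^\alpha=q.
\]
We allow $n=0$. The graph $K_t^0$ has a single vertex, the empty word, which is adjacent to itself.

\subsection{Slices}

For $S\subseteq[t]^n$, $j\in[n]$ and $a\in[t]$, the \emph{slice} $S_{j\to a}\subseteq[t]^{n-1}$ is obtained by taking the words of $S$ with $j$th letter $a$ and deleting that letter. The density of $S$ is the average of the densities of its $t$ slices in coordinate $j$. Hence, if one of these slices has density $x$ and all the others have density at most $y$, then
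\begin{equation}\label{eq:avg}
\mu(S)\le px+qy.
\end{equation}
Permuting the letters in one coordinate is an automorphism of $K_t^n$, so we may reorder the slices freely.

\begin{lem}\label{lem:tensor}
Let $F:[0,1]\to[0,1]$ be nondecreasing, with $F(0)=0$ and
\begin{equation}\label{eq:two}
F(px+qy)\le qF(x)+pF(y)\qquad\text{whenever }0\le y\le x\le1.
\end{equation}
Then $\mu(\partial S)\ge F(\mu(S))$ for all $n\ge0$ and all $S\subseteq[t]^n$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ we have $\partial S=S$ and $\mu(S)\in\{0,1\}$, so the bound holds. For $n\ge1$, let $S_{n\to1}$ and $S_{n\to2}$ be the two largest slices in coordinate $n$, with densities $x\ge y$. The slice $(\partial S)_{n\to a}$ contains $\partial(S_{n\to1})$ if $a\ne1$, and contains $\partial(S_{n\to2})$ if $a=1$. By induction, \eqref{eq:two} and \eqref{eq:avg},
\[
\mu(\partial S)\ge qF(x)+pF(y)\ge F(px+qy)\ge F(\mu(S)).\qedhere
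\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

Let $0\le y\le x$. By concavity, $(s+qy)^\alpha-s^\alpha$ is nonincreasing in $s\ge0$. Comparing $s=px$ with $s=py$ gives
\[
(px+qy)^\alpha-qx^\alpha\le y^\alpha-qy^\alpha=py^\alpha.
\]
Thus Lemma~\ref{lem:tensor} applies to $F(x)=x^\alpha$. The set $\{1\}^k\times[t]^{n-k}$ has density $p^k$, and its boundary has density $q^k=(p^k)^\alpha$. \qed

\section{Independent set stability}\label{sec:stab}

Call two sets $X,Y\subseteq[t]^n$ \emph{separated} if no vertex of $X$ is adjacent to a vertex of $Y$. The sets may overlap. If they are separated and have densities $x$ and $y$, then $X\cap\partial Y=\emptyset$, so Theorem~\ref{thm:iso} gives
\begin{equation}\label{eq:sep}
x\le1-y^\alpha.
\end{equation}
When $X$ and $Y$ are separated, so are $X_{j\to a}$ and $Y_{j\to b}$ for $a\ne b$. In particular, any two slices of an independent set in the same coordinate, taken at different letters, are separated. We will also use that
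\begin{equation}\label{eq:small}
y\le(p/q)^3\,y^\alpha\qquad\text{for }0\le y\le p^3,
\end{equation}
which holds because $y^{1-\alpha}\le p^{3(1-\alpha)}=(p/q)^3$.

Let $\sigma_j(I)$ denote the second largest of the $t$ numbers $\mu(I_{j\to a})$, $a\in[t]$, counted with multiplicity.

\subsection{One dominant slice suffices}

\begin{lem}\label{lem:close}
Let $I\subseteq[t]^n$ be independent, with $\mu(I)=p(1-\epsilon)$. If $\sigma_j(I)\le p^3$ for some $j$, then $\epsilon\ge0$ and some dictator $J$ satisfies $\mu(I\setminus J)\le2\epsilon^{\eta(t)}$.
\end{lem}

\begin{proof}
Put $y=\sigma_j(I)$, and let $J$ be the dictator corresponding to a largest slice in coordinate $j$. Then $\mu(I\setminus J)\le qy$. By \eqref{eq:avg} and \eqref{eq:sep}, $p(1-\epsilon)\le p(1-y^\alpha)+qy$. Together with \eqref{eq:small}, this gives
\[
\epsilon\ge y^\alpha-\frac qp\,y\ge\Bigl(1-\frac{p^2}{q^2}\Bigr)y^\alpha=\Bigl(1+\frac1{t(t-2)}\Bigr)^{-1}y^\alpha\ge0.
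\]
Since $1+s\le e^s$ and $\eta(t)\le t\log t$, we obtain
\[
\mu(I\setminus J)\le q\Bigl(1+\frac1{t(t-2)}\Bigr)^{\eta(t)}\epsilon^{\eta(t)}\le q\,t^{1/(t-2)}\,\epsilon^{\eta(t)}.
\]
The factor $q\,t^{1/(t-2)}$ equals $2$ for $t=3$. It is less than $2$ for $t\ge4$, because then $t\le2^{t-2}$.
\end{proof}

\subsection{Finding a dominant slice}

Denote the threshold of Theorem~\ref{thm:main} by
\[
\theta:=\frac{3t-2}{t^3}=p^2+2p^2q=p-pq(q-p).
\]

\begin{claim}\label{claim:pairs}
Let $x$ and $y$ be the densities of two separated sets.
\begin{enumerate}
\item[(a)] If $x,y\ge p^2$, then $x+y\le2p$.
\item[(b)] If $px+qy>\theta$, then $y<p^3$ or $y>p^2$.
\end{enumerate}
\end{claim}

\begin{proof}
Both parts use \eqref{eq:sep} and the identity $q^2-p^2=q-p$.

(a) By symmetry, assume $y\le x$. Then $y+y^\alpha\le1=p+p^\alpha$, so $y\in[p^2,p]$. We have $x+y\le1-y^\alpha+y$. The right side is convex in $y$ and equals $1-(q-p)=2p$ at both $y=p^2$ and $y=p$.

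(b) We have $px+qy\le p-py^\alpha+qy$. The right side is convex in $y$ and equals $p-pq(q-p)=\theta$ at both $y=p^3$ and $y=p^2$. So it is at most $\theta$ on $[p^3,p^2]$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $n\ge1$, and let $I\subseteq[t]^n$ be independent with $\mu(I)>\theta$. Then $\sigma_j(I)<p^3$ for some $j\in[n]$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=1$, then $I$ is a single vertex and $\sigma_1(I)=0$. Let $n\ge2$, and suppose that the conclusion fails for $I$. By \eqref{eq:avg} and Claim~\ref{claim:pairs}(b), applied to the two largest slices in each coordinate,
\begin{equation}\label{eq:far}
\sigma_j(I)>p^2\qquad\text{for every }j\in[n].
\end{equation}

Let $A\subseteq[t]^{n-1}$ consist of the words lying in at least one of the slices $I_{n\to1},\dots,I_{n\to t}$, and let $B\subseteq A$ consist of those lying in at least two. Any word of $A$ and any word of $B$ can be extended to words of $I$ with different last letters. Hence $A$ and $B$ are separated. A word of $A\setminus B$ has one extension in $I$, and a word of $B$ has at most $t$. Therefore
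\begin{equation}\label{eq:AB}
\theta<\mu(I)\le p\mu(A\setminus B)+\mu(B)=p\mu(A)+q\mu(B).
\end{equation}
The same count within a slice gives, for $j<n$ and $a\in[t]$,
\begin{equation}\label{eq:ABslice}
\mu(I_{j\to a})\le p\mu(A_{j\to a})+q\mu(B_{j\to a}).
\end{equation}

\smallskip\noindent\emph{Step 1: $B$ is large.}
Let $X$ be a largest slice of $I$ in coordinate $n$, and let $Y$ be the union of the other $t-1$ slices. These sets are separated, and by \eqref{eq:far} both have density above $p^2$. Since $A=X\cup Y$, Claim~\ref{claim:pairs}(a) gives $\mu(A)\le2p$. By \eqref{eq:AB} and $p\le1/3$,
\[
\mu(B)\ge q\mu(B)>\theta-2p^2=p^2(1-2p)\ge p^3.
\]
Claim~\ref{claim:pairs}(b), applied to $A$ and $B$, now yields $\mu(B)>p^2$.

\smallskip\noindent\emph{Step 2: $B$ is almost contained in a dictator.}
By averaging, some dictator $J$ of $K_t^{n-1}$ contains at least a $p$-fraction of $A\setminus B$. The set
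\[
I':=B\cup(A\cap J)
\]
is independent, because $J$ is independent and $B$ is separated from $A\supseteq I'$. Also $\mu(I')>\theta$ by \eqref{eq:AB}. By induction, $\sigma_j(I')<p^3$ for some $j<n$. Relabel the letters in coordinate $j$ so that $I'_{j\to1}$ is a largest slice. As $B\subseteq I'$, we then have $\mu(B_{j\to a})<p^3$ for all $a\ne1$.

\smallskip\noindent\emph{Step 3: $I$ is too small.}
For this $j$, put
\[
u=\mu(A_{j\to1}),\qquad v=\mu(B_{j\to1}),\qquad w=\max_{a\ne1}\mu(A_{j\to a}),\qquad z=\max_{a\ne1}\mu(B_{j\to a})<p^3.
\]
Each of $(u,z)$ and $(v,w)$ is the pair of densities of two separated sets. For the first pair, \eqref{eq:sep} and \eqref{eq:small} give
\[
p^2u+q^2z\le p^2(1-z^\alpha)+\frac{p^3}{q}z^\alpha\le p^2.
\]
For the second pair, Step 1 gives $p^2<\mu(B)\le pv+qz$, while \eqref{eq:far} and \eqref{eq:ABslice} give
\[
p^2<\sigma_j(I)\le\max_{a\ne1}\mu(I_{j\to a})\le pw+qz.
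\]
Since $z<p^3$, both $v$ and $w$ exceed $p-p^2\ge p^2$. So $v+w\le2p$ by Claim~\ref{claim:pairs}(a). Finally, by \eqref{eq:AB} and \eqref{eq:avg},
\[
\mu(I)\le p(pu+qw)+q(pv+qz)=(p^2u+q^2z)+pq(v+w)\le p^2+2p^2q=\theta,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:key} supplies a coordinate to which Lemma~\ref{lem:close} applies.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:profile}}\label{app:profile}

There is a continuous nondecreasing function $F:[0,1]\to[0,1]$ with $F(0)=0$, $F(1)=1$ and
\begin{equation}\label{eq:F}
F(px)=qF(x),\qquad F(p+qx)=q+pF(x)\qquad(0\le x\le1).
\end{equation}
Indeed, the right sides of \eqref{eq:F} define a contraction, with ratio $q$ in the supremum norm, on the complete space of continuous nondecreasing functions fixing $0$ and $1$. Since \eqref{eq:F} is the recursion of Theorem~\ref{thm:profile}, it suffices to prove that $\Phi_t=F$.

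\begin{claim}\label{claim:bold}
The function $F$ satisfies \eqref{eq:two}.
\end{claim}

\begin{proof}
Put $D(x,y)=F(px+qy)-qF(x)-pF(y)$, and let $M$ be the supremum of $D$ over $0\le y\le x\le1$. Then $0\le M<\infty$. We show that $D(x,y)\le qM$ on this region, which forces $M=0$.

By \eqref{eq:F}, $D(pa,pb)=qD(a,b)$ and $D(p+qa,p+qb)=pD(a,b)$. This covers the cases $x\le p$ and $y\ge p$. Otherwise, write $x=p+qa$ and $y=pb$ with $a,b\in[0,1]$. Put $c=\max(a,b)$, $d=\min(a,b)$ and $s=pc+qd$. Then
\begin{gather*}
px+qy=p^2+pq(c+d),\qquad qF(x)+pF(y)=q^2+pq\bigl(F(c)+F(d)\bigr),\\
F(s)\le qF(c)+pF(d)+M.
\end{gather*}

If $c+d\le1$, then \eqref{eq:F} and $p(c+d)\le s$ give
\[
F(px+qy)=q^2+pqF(c+d)=q^2+pF\bigl(p(c+d)\bigr)\le q^2+pF(s).
\]
Hence $D(x,y)\le pM-p(q-p)F(d)\le qM$.

If $r:=c+d-1>0$, then $px+qy=p+qpr$ and $s-(p+qr)=(q-p)(1-c)\ge0$. So
\[
F(px+qy)=q+pqF(r)=pq+qF(p+qr)\le pq+qF(s).
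\]
Hence $D(x,y)\le qM-q(q-p)(1-F(c))\le qM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Claim~\ref{claim:bold} and Lemma~\ref{lem:tensor} give $\Phi_t\ge F$. For the reverse inequality we use the two constructions of \cite[Appendix B]{B}. Given $S\subseteq[t]^n$, the sets
\[
S\times\{1\}\qquad\text{and}\qquad([t]^n\times\{1\})\cup(S\times[t])
\]
have densities $p\mu(S)$ and $p+q\mu(S)$. Their boundaries have densities $q\mu(\partial S)$ and $q+p\mu(\partial S)$. Thus
\[
\Phi_t(px)\le q\Phi_t(x),\qquad \Phi_t(p+qx)\le q+p\Phi_t(x)\qquad(0\le x\le1).
\]
Subtracting \eqref{eq:F} shows that $N:=\sup(\Phi_t-F)\in[0,1]$ satisfies $N\le qN$. So $N=0$ and $\Phi_t=F$.
\end{proof}

\end{document}
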